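\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Ultimate power of pump-probe signals; entropy balance approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A molecule that transfers photons from a pump to a probe is an engine, whose power has previously been optimized using stationary fields and an approximate effective bath. We solve the optimization over all pulse shapes, for Markovian vibrational relaxation at any temperature. An entropy balance yields a closed-form limit on the sustained power of any molecule with two vibrational manifolds. The limit is exact when many molecules may be controlled collectively. For the four-level molecule, starting in its electronic ground state, a train of $\pi$ pulses already approaches it, so interactions and entanglement add nothing. We also find the exact limit of incoherent control for this molecule. Coherent pulses exceed it by up to a factor of two, and by an unbounded factor at fixed excited-state population.
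\end{abstract}

\maketitle

Since the three-level maser was recognized as a quantum heat engine (QHE) \cite{ssd}, thermodynamics has been used to set limits on the conversion of light by matter. Qutubuddin and Dorfman \cite{qd21} brought this viewpoint to pump-probe spectroscopy of a four-level molecule. They replaced the pump and the subsequent vibrational relaxation by an effective hot bath, and maximized the power of the resulting three-level QHE \cite{dxc}. The replacement is approximate, and the optimization assumes a weak pump, high temperature and stationary fields. Later work treated two-photon pumping \cite{qd22}, and a weakly pumped engine discharged by pulses \cite{santos}. Each of these studies optimizes a chosen family of protocols. To our knowledge, the largest signal that any pump and probe can produce has not been determined.

Several general results bear on this question. Erdman \textit{et al.} \cite{erdman} proved that fast Otto cycles maximize the power of a two-level engine with a modulated gap. Cavina \textit{et al.} \cite{cavina} treated many levels in the fast-driving regime. Both proofs require Hamiltonians that commute at different times, which excludes shaped resonant fields. Uzdin, Levy and Kosloff \cite{ulk} showed that coherence lets an engine of small action outperform its dephased version. Sauer, Gneiting and Buchleitner \cite{sauer} obtained constraints valid for every Hamiltonian from the invariance of the purity under unitary evolution. We apply the last idea to the entropy and combine it with the convexity of entropy production \cite{spohn}, which has also been used to compare classical pumps with steady states \cite{bjr}. This gives a bound for arbitrary fields, which we then show to be attainable.

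Our molecule has $d$ levels, divided between a ground and an excited electronic manifold. The first contains levels $g$ and $0$, and the second contains $1$ and $2$, with spacings $\omega_c=\omega_{0g}>0$ and $\omega_{21}>0$ ($\hbar=k_B=1$). The pump drives $g$--$2$ at $\omega_p=\omega_{2g}$ and the probe drives $1$--$0$. Phonons at temperature $T>0$ cause jumps $i\to j$ at rates $k_{ij}$, which obey detailed balance and connect the levels within each manifold. We write $\pi_i$ for the Boltzmann weights, normalized in each manifold. For $N$ such molecules, in the interaction picture,
\begin{equation}
\dot\rho=-i[V(t),\rho]+\sum_{\nu=1}^N\sum_{i\ne j}k_{ij}\mathcal D\big[|j\rangle\langle i|_\nu\big]\rho+\mathcal L_\phi\rho .
\label{me}
\end{equation}
Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, and $\mathcal L_\phi$ describes pure dephasing by any Hermitian jump operators diagonal in the level basis. Ordinary pulse shaping corresponds to
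\begin{equation}
V(t)=\Omega_p(t)|2\rangle\langle g|+\lambda(t)|1\rangle\langle0|+\text{H.c.}
\label{V}
\end{equation}
on each molecule, with arbitrary complex envelopes. We allow more. If $\hat N_i$ counts the molecules in level $i$, then $V(t)$ may be any Hamiltonian that conserves $\hat N_g+\hat N_2$, $\hat N_0+\hat N_1$ and every other $\hat N_i$. We call this collective control. It includes resonant excitation transfer and entangling interactions.

The populations $p_i=\langle\hat N_i\rangle/N$ obey
\begin{equation}
\dot p=Kp+I_p(\delta_2-\delta_g)+I(\delta_0-\delta_1),
\label{pop}
\end{equation}
where $(Kp)_i=\sum_j(k_{ji}p_j-k_{ij}p_i)$ and $\delta_i$ is a unit vector. The net rate of pump absorption is $I_p=i\langle[V,\hat N_2]\rangle/N$, and that of probe emission is $I=i\langle[V,\hat N_0]\rangle/N$. As in Ref.~\cite{qd21}, the output power is $\omega_{10}I$.

A bar will denote the average over a run of duration $t$. We consider any sequence of runs with $t\to\infty$ along which the averages converge. The fields, the initial state and $N$ may change from run to run. The limits define the flux $J=\bar I$, the power $P=\omega_{10}J$, and the exposure $f$, which is the mean population of the excited manifold. Summing Eq.~(\ref{pop}) over that manifold gives $\bar I_p=J$. Every protocol with $J>0$ therefore has conversion efficiency $\omega_{10}/\omega_p$, and
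\begin{equation}
K\bar p=Jb,\qquad b=\delta_1-\delta_2+\delta_g-\delta_0 .
\label{bal}
\end{equation}

The fields cannot change the entropy of the molecules, and relaxation cannot raise it indefinitely. It follows (Appendices A and B) that \textit{every protocol has $J\ge0$, and $J>0$ requires}
\begin{equation}
\bar p_2\,\bar p_0\le\bar p_g\,\bar p_1 .
\label{prod}
\end{equation}
A stationary amplifier must satisfy $p_2\le p_g$ and $p_0\le p_1$ separately. Pulses can violate either condition on average, but not their product.

Let $m_{ij}$ be the mean first-passage time from $i$ to $j$ under the phonon rates alone. Define the round-trip times $\tau_e=m_{12}+m_{21}$ and $\tau_g=m_{g0}+m_{0g}$, and put $R=e^{(\omega_p-\omega_{10})/T}$. Our main result, derived in Appendix B, is that \textit{$J\le J^*$ for every protocol, where}
\begin{equation}
\frac1{J^*}=m_{21}+m_{0g}+\frac{\tau_e+\tau_g+2\sqrt{R\,\tau_e\tau_g}}{R-1}.
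\label{main}
\end{equation}
\textit{For every molecule, collective control from a suitable product state approaches $J^*$ as $N\to\infty$.} The entire relaxation network thus enters through four times. The first two terms are the time needed to relax through the two manifolds. The last is the additional time per photon needed to dispose of entropy.

We now turn to the four-level molecule of Ref.~\cite{qd21}. Its rates are $k_{21}=\Gamma_2(n_2+1)$, $k_{12}=\Gamma_2n_2$, $k_{0g}=2\Gamma_c(n_c+1)$ and $k_{g0}=2\Gamma_cn_c$, where $n_2$ and $n_c$ are the phonon occupations at $\omega_{21}$ and $\omega_c$. Define
\begin{gather}
G_e=\Gamma_2(2n_2+1),\qquad G_g=2\Gamma_c(2n_c+1),\notag\\
\Delta=\pi_1-\pi_0=\frac{n_2+n_c+1}{(2n_2+1)(2n_c+1)} .
\end{gather}
Equation (\ref{prod}) becomes a trade-off between signal and exposure (Appendix C),
\begin{equation}
J\le j(f)=\Delta\left[\frac1{fG_e}+\frac1{(1-f)G_g}\right]^{-1}.
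\label{jf}
\end{equation}
Its maximum, which agrees with Eq.~(\ref{main}), is
\begin{equation}
J^*=\frac{\Delta\,G_eG_g}{(\sqrt{G_e}+\sqrt{G_g})^2}.
\label{Jstar}
\end{equation}

In this case collective control is unnecessary. Start in the electronic ground state and apply $\pi$ pulses of both colors simultaneously. Time them so that the molecule is excited for a fraction $f$ of each period $t_0$. The flux is then at least
\begin{equation}
\frac{j(f)}{1+f(1-f)G_eG_gt_0^2/12},
\label{train}
\end{equation}
so \textit{the whole curve $j(f)$ is approached with fields of the form (\ref{V}).} The pulses turn the vibration into a two-level system that alternates between two relaxation laws. This is the cycle of Ref.~\cite{erdman}, where the expression (\ref{Jstar}) appears for a two-level engine. What is new here is that no use of the four levels, their coherences, or correlations between molecules can do better.

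We next find the limit of incoherent control. By this we mean that the fields act through rates,
\begin{equation}
I_p=W_p(t)(p_g-p_2),\quad I=W(t)(p_1-p_0),
\label{inc}
\end{equation}
with arbitrary $W_p(t),W(t)\ge0$. This describes pulses that are slow compared with the dephasing. It also holds exactly in the steady state of continuous-wave (cw) fields of any strength. There $W_p=2|\Omega_p|^2\gamma/(\gamma^2+\delta^2)$ for linewidth $\gamma$ and detuning $\delta$, and similarly for $W$. Appendix D shows that \textit{every incoherent protocol obeys}
\begin{equation}
J\le2J_{cw}\min(f,1-f),\quad J_{cw}=\frac{\Delta\,G_eG_g}{2(G_e+G_g)} .
\label{Jinc}
\end{equation}
For $f\le1/2$ this is reached by saturating both transitions during a fraction $2f$ of the run.

\begin{table}[b]
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|c|c|c|}
\hline\hline
 & Incoherent & Coherent\\ \hline
Largest $J$ & $\dfrac{\Delta G_eG_g}{2(G_e+G_g)}$ & $\dfrac{\Delta G_eG_g}{(\sqrt{G_e}+\sqrt{G_g})^2}$\\
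Optimal $f$ & $\dfrac12$ & $\dfrac{\sqrt{G_g}}{\sqrt{G_e}+\sqrt{G_g}}$\\
Largest $J/f$ & $\dfrac{\Delta G_eG_g}{G_e+G_g}$ & $\Delta G_e$\\ \hline
\end{tabular}
\caption{Exact suprema for the four-level molecule.}
\end{table}

Table I compares the two classes. The gain in power is
\begin{equation}
\frac{J^*}{J_{cw}}=\frac{2(G_e+G_g)}{(\sqrt{G_e}+\sqrt{G_g})^2}.
\label{gain}
\end{equation}
It exceeds one unless $G_e=G_g$, and tends to two in the regime $G_e\gg G_g$ assumed in Ref.~\cite{qd21}. Within the model, a sustained flux above $J_{cw}$ rules out every description of the form (\ref{inc}), with no need to know the pulse shapes. The gain in signal per unit exposure is $1+G_e/G_g$, which is unbounded. This is the relevant figure when time spent in the excited state damages the sample.

To compare with the effective-bath optimum, take the high-temperature limit and set $P_0=\Gamma_c\omega_c$, $c_p=\omega_p/\omega_c$ and $c_{21}=\omega_{21}/\omega_c$. Equation (\ref{Jstar}) gives
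\begin{equation}
P^*=P_0\,\frac{(c_p-1-c_{21})(1+c_{21})}{\big(1+\sqrt{2c_{21}\Gamma_c/\Gamma_2}\big)^2}.
\label{PhighT}
\end{equation}
The maximum over $c_{21}$ found in Ref.~\cite{qd21}, Eq.~(9) of its arXiv version, can be rearranged as
\begin{equation*}
\frac{\frac23P_0(c_p-1)^2}{\big[\sqrt{c_p-1+c_p\tau^2}+\frac{\tau}{\lambda'}\sqrt{c_p-1+c_p\lambda'^2}\,\big]^2},
\end{equation*}
where $\tau$ and $\lambda'$ are the dimensionless temperature and probe coupling of that work. It never exceeds $\frac23P_0(c_p-1)$. The supremum of Eq.~(\ref{PhighT}) is at least $P_0(c_p-1)$. For $c_p>2$ and $\Gamma_2/\Gamma_c\to\infty$ it equals $P_0c_p^2/4$, at $c_{21}=c_p/2-1$ and efficiency $1/2$. The maximum power is then quadratic in the pump frequency, instead of linear. Part of this difference comes from the approximations of Ref.~\cite{qd21}. The part due to pulse shaping is the factor (\ref{gain}).

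The optimal train uses the fact that a shot begins with the excited manifold empty. One may instead require bounded periodic fields (\ref{V}) and a limit cycle that attracts every initial state. Let $J_{per}\le J^*$ be the supremum of the flux in this narrower class. Appendix E shows that
\begin{gather}
J_{per}\ge\max_f\left[\tfrac{1+z}2\,j(f)+\tfrac{1-z}2\,j(1-f)\right],\label{perlow}\\
J_{per}\le J_{cw}\left[1+\frac{|G_e-G_g|}{G_e+G_g}\tanh\theta\right],\label{perup}
\end{gather}
where
\begin{equation*}
z=\frac{e^{\omega_{21}/T}-e^{-\omega_c/T}}{2+e^{\omega_{21}/T}+e^{-\omega_c/T}},\quad
\theta=\frac{\max(\omega_{21},\omega_c)}{T}.
\end{equation*}
Hence cw saturation is optimal among limit cycles if and only if $G_e=G_g$. Moreover $J_{per}/J^*\to1$ at low temperature, while $J_{per}/J_{cw}\to1$ at high temperature. The coherent gain in Eq.~(\ref{PhighT}) therefore belongs to shots that start from a relaxed molecule. We have not found $J_{per}$ exactly at intermediate temperatures.

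All these statements concern Eq.~(\ref{me}), whose relaxation rates do not depend on the fields. Realizing the train requires Rabi frequencies large compared with relaxation and dephasing, but small compared with the vibrational spacings and the inverse bath correlation time. Longer shots need shorter pulses. Electronic decay is neglected, as in Ref.~\cite{qd21}, so a shot must be short compared with the electronic lifetime. Measurement feedback and few-photon quantum light can remove entropy and are not covered.

To summarize, one inequality between time-averaged populations fixes the maximum sustained pump-probe power under arbitrary collective control, for any pair of vibrational manifolds. For the four-level molecule we obtained the complete trade-off between signal and exposure, a pulse train that realizes it, and the exact loss caused by incoherent control. It remains open how closely fields acting on single molecules can approach Eq.~(\ref{main}) when further vibrational levels take part.

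\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\begin{center}
\textbf{\large Appendix A: Entropy balance}
\end{center}

Suppose first that $\rho(0)$ has full rank. Then so does $\rho(t)$, because the evolution without jumps is invertible and the jumps add positive terms. Write $\rho=\sum_ar_a|a\rangle\langle a|$ and $S=-\text{Tr}\,\rho\ln\rho$. The Hamiltonian does not change $S$. A term $\mathcal D[L]$ contributes
\begin{equation}
\dot S_L=\sum_{a,a'}|\langle a'|L|a\rangle|^2\,r_a\ln\frac{r_a}{r_{a'}} .
\end{equation}
For any $s>0$, the inequality $\ln x\ge1-1/x$ gives $r_a\ln(r_a/r_{a'})\ge r_a(1+\ln s)-sr_{a'}$. Therefore
\begin{equation}
\dot S_L\ge(1+\ln s)\langle L^\dagger L\rangle-s\langle LL^\dagger\rangle .
\end{equation}
For a dephasing term, $s=1$ gives $\dot S_L\ge0$. For $L=|j\rangle\langle i|_\nu$ we take $s=\sigma_i/\sigma_j$, where $\sigma$ is any fixed positive vector. We sum over jumps and molecules, integrate over the run, and use $S(t)-S(0)\le N\ln d$. This yields
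\begin{equation}
\sum_{i\ne j}k_{ij}\left[\bar p_i\ln\frac{\sigma_i}{\sigma_j}+\bar p_i-\bar p_j\frac{\sigma_i}{\sigma_j}\right]\le\frac{\ln d}{t}.
\label{lin}
\end{equation}
The left side is linear in $\rho(0)$, so Eq.~(\ref{lin}) extends to all initial states by continuity. The right side depends neither on $N$ nor on the fields.

Now let $t\to\infty$. Choose $\sigma_i=\bar p_i+\epsilon$ and let $\epsilon\to0$. A term with $k_{ij}>0$ and $\bar p_i>0=\bar p_j$ would diverge to $+\infty$, while every term is bounded below. So there is no such term, and each manifold is either empty or has all $\bar p_i>0$. If one is empty, Eq.~(\ref{bal}) gives $J=0$. Otherwise we may set $\sigma=\bar p$. The left side of Eq.~(\ref{lin}) is then $-\sum_i(K\bar p)_i\ln\bar p_i$, and Eq.~(\ref{bal}) gives
\begin{equation}
J\ln\frac{\bar p_1\bar p_g}{\bar p_2\bar p_0}\ge0 .
\label{Jlog}
\end{equation}
For $J>0$ this is Eq.~(\ref{prod}).

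\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}
\begin{center}
\textbf{\large Appendix B: Arbitrary vibrational manifolds}
\end{center}

On the excited manifold put $h_i=m_{i1}$, with $h_1=0$. The first-passage equations state that $\sum_jk_{ij}(h_j-h_i)=-1$ for $i\ne1$. The $\pi$-average of this sum vanishes by stationarity, so its value at $i=1$ is $1/\pi_1-1$. Consequently $\sum_ih_i(K\bar p)_i=\bar p_1/\pi_1-f$. By Eq.~(\ref{bal}) the same quantity equals $-Jm_{21}$. Treating the other three levels alike, we find
\begin{align}
\bar p_1&=\pi_1(f-Jm_{21}),\notag\\
\bar p_2&=\pi_2(f+Jm_{12}),\notag\\
\bar p_g&=\pi_g(1-f-Jm_{0g}),\notag\\
\bar p_0&=\pi_0(1-f+Jm_{g0}).
\label{fp}
\end{align}
Note that $\pi_1\pi_g/(\pi_2\pi_0)=R>1$. If $J$ were negative, the ratio in Eq.~(\ref{Jlog}) would exceed $R$, which is a contradiction. Thus $J\ge0$.

For $J>0$ introduce the positive numbers $x=f/J-m_{21}$ and $y=(1-f)/J-m_{0g}$. Equation (\ref{prod}) reads
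\begin{equation}
Rxy\ge(x+\tau_e)(y+\tau_g).
\label{xy}
\end{equation}
This forces $(R-1)x>\tau_e$ and $(R-1)y>\tau_g$, and it is equivalent to
\begin{equation}
[(R-1)x-\tau_e][(R-1)y-\tau_g]\ge R\,\tau_e\tau_g .
\end{equation}
The sum of the two brackets is therefore at least $2\sqrt{R\tau_e\tau_g}$, with equality when each is $\sqrt{R\tau_e\tau_g}$. Since $1/J=m_{21}+m_{0g}+x+y$, we obtain $J\le J^*$.

To prove attainability we count configurations, as is done in collective work extraction \cite{af}. Choose any $x,y>0$ for which Eq.~(\ref{xy}) is strict. They define a pair $(f,J)$, and $J$ can be arbitrarily close to $J^*$. Let $p$ be the normalized solution of $Kp=Jb$ with excited population $f$. It exists and is unique because $b$ sums to zero on each manifold. By Eq.~(\ref{fp}), $p_1,p_g>0$ and $p_1p_g>p_2p_0$. Detailed balance gives
\begin{equation*}
(Kp)_i=\pi_i\sum_jk_{ij}(p_j/\pi_j-p_i/\pi_i),
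\end{equation*}
which is nonpositive for $i\ne1,g$. The minimum of $p_i/\pi_i$ on each manifold is thus attained at $1$ or $g$, and all $p_i$ are positive.

There are $N!/\prod_iN_i!$ configurations with occupation numbers $N_i$. Shifting these numbers by $-b$ multiplies the count by
\begin{equation}
\frac{N_1N_g}{(N_2+1)(N_0+1)} .
\end{equation}
For large $N$ this exceeds one whenever the fractions $q_i=N_i/N$ lie in a small fixed ball around $p$. Let $U$ be the concentric ball of half the radius, take a short time $s$, and put $M=\lfloor NsJ\rfloor$. The configurations with $q\in U$ can then be mapped injectively to configurations whose occupations are shifted by $-Mb$. The shift respects the conserved numbers. In each conserved sector the injection extends to a permutation, which is an allowed unitary.

Start from the diagonal product state with populations $p$, and apply this permutation after every interval $s$ of free relaxation. For a fixed number of steps and $N\to\infty$, the law of large numbers shows that $q$ follows $q\mapsto e^{sK}q-sJb$ as long as it remains in $U$. After $n$ steps,
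\begin{equation}
q^{(n)}-p=\int_0^{ns}\!e^{uK}Kp\,du-s\sum_{l=0}^{n-1}e^{lsK}Kp .
\end{equation}
The norm of this Riemann-sum error is at most $s\int_0^\infty\|e^{uK}K^2p\|\,du=O(s)$, uniformly in $n$. For small $s$ the fractions therefore never leave $U$. With probability tending to one, each step emits $M$ probe photons and leaves the excited population unchanged. Letting $N\to\infty$ and then $n\to\infty$ gives flux $J$ and exposure $f$.

\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}
\begin{center}
\textbf{\large Appendix C: Four-level molecule}
\end{center}

With two levels in each manifold $m_{ij}=1/k_{ij}$, so that
\begin{equation}
\bar p_1=\pi_1f-\frac J{G_e},\qquad \bar p_0=\pi_0(1-f)+\frac J{G_g}.
\end{equation}
Since $\bar p_2=f-\bar p_1$ and $\bar p_g=1-f-\bar p_0$, Eq.~(\ref{prod}) reduces to $\bar p_0/(1-f)\le\bar p_1/f$. This is Eq.~(\ref{jf}). By the Cauchy-Schwarz inequality the bracket in Eq.~(\ref{jf}) is at least $(G_e^{-1/2}+G_g^{-1/2})^2$, with equality at the exposure listed in Table I. This gives Eq.~(\ref{Jstar}).

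A pair of ideal $\pi$ pulses exchanges $g\leftrightarrow2$ and $0\leftrightarrow1$. It moves the molecule to the other manifold and conserves $w=p_0+p_1$. In the excited manifold $w$ relaxes toward $\pi_1$ at rate $G_e$. In the ground manifold it relaxes toward $\pi_0$ at rate $G_g$. Put $A=fG_et_0$ and $B=(1-f)G_gt_0$. The values of $w$ at the upward and downward pulses converge geometrically to $w_-$ and $w_+$, where
\begin{align}
\pi_1-w_+&=e^{-A}(\pi_1-w_-),\notag\\
w_--\pi_0&=e^{-B}(w_+-\pi_0).
\end{align}
The upward pulse absorbs $w_-$ probe photons and the downward pulse emits $w_+$. Hence
\begin{equation}
J=\frac{w_+-w_-}{t_0}=\frac{2\Delta/t_0}{\coth(A/2)+\coth(B/2)} .
\end{equation}
Using $\coth x\le1/x+x/3$ we obtain Eq.~(\ref{train}).

Ideal pulses may be replaced by pulses of finite length $t_\pi$. Let $C$ be the induced trace norm of the dissipative part of Eq.~(\ref{me}). All propagators contract the trace norm, so by Duhamel's formula each replacement changes the subsequent state by at most $2Ct_\pi$. A given run contains finitely many pulses. Its averages $\bar p$ and $\bar I=[p_0(t)-p_0(0)]/t-(K\bar p)_0$ therefore converge to the ideal values as $t_\pi\to0$. The same argument applies to the permutations of Appendix B.

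\setcounter{equation}{0}
\renewcommand{\theequation}{D\arabic{equation}}
\begin{center}
\textbf{\large Appendix D: Incoherent control}
\end{center}

Define the population differences $u=p_g-p_2$ and $v=p_1-p_0$, the excited population $p_e=p_1+p_2$, and the phonon currents
\begin{align}
X&=G_e(\pi_1p_2-\pi_2p_1),\notag\\
Y&=G_g(\pi_gp_0-\pi_0p_g).
\end{align}
Both currents average to $J$, and so does $Z=(G_gX+G_eY)/(G_e+G_g)$. Direct substitution gives
\begin{align}
\frac X{G_e}+\frac Y{G_g}&=\Delta\,p_e-\pi_0u-\pi_gv\notag\\
&=\Delta\,(1-p_e)-\pi_1u-\pi_2v .
\end{align}
Thus $Z\le2J_{cw}\min(p_e,1-p_e)$ whenever $u,v\ge0$.

It remains to control the times at which $u$ or $v$ is negative. Equations (\ref{pop}) and (\ref{inc}) yield
\begin{align}
\dot X/G_e&=-X+\pi_1W_pu+\pi_2Wv,\notag\\
\dot Y/G_g&=-Y+\pi_0W_pu+\pi_gWv,\notag\\
\dot u&=X+Y-2W_pu,\notag\\
\dot v&=X+Y-2Wv .
\label{cur}
\end{align}
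Let $\alpha=\pi_1+\pi_0$ and $\beta=\pi_2+\pi_g$. Both exceed $1/2$, and $\alpha+\beta=2$. In terms of the signed vector
\begin{equation*}
\xi=(2X/G_e,\;2Y/G_g,\;\alpha u,\;\beta v),
\end{equation*}
Eq.~(\ref{cur}) is a Pauli master equation with nonnegative rates $\kappa_{ln}(t)$. The flows from the first two components into the third are $\alpha X$ and $\alpha Y$. Those into the fourth are $\beta X$ and $\beta Y$. For almost all times,
\begin{equation}
\frac{d}{dt}\|\xi\|_1=\sum_{l\ne n}\kappa_{ln}\,\xi_l\,(\text{sgn}\,\xi_n-\text{sgn}\,\xi_l),
\end{equation}
and every term is nonpositive. Write $X_+=\max(X,0)$ and likewise $Y_+$. If $u$ or $v$ is negative, the flows into that component contribute at most $-2\min(\alpha,\beta)(X_++Y_+)$. Then $Z\le X_++Y_+\le-d\|\xi\|_1/dt$. In both cases
\begin{equation}
Z\le2J_{cw}\min(p_e,1-p_e)-\frac d{dt}\|\xi\|_1 .
\end{equation}
Since $\|\xi\|_1$ is bounded, averaging over a long run proves Eq.~(\ref{Jinc}).

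For constant $W_p,W\to\infty$ the steady state has $u=v=0$, $p_e=1/2$ and $J=J_{cw}$. Keeping the molecule in the dark for the first fraction $1-2f$ of the run gives exposure $f$ and flux $2fJ_{cw}$.

\setcounter{equation}{0}
\renewcommand{\theequation}{E\arabic{equation}}
\begin{center}
\textbf{\large Appendix E: Limit cycles}
\end{center}

For the lower bound, begin each period with a long interval in which only a constant pump is on. The diagonal state with
\begin{equation*}
(p_g,p_0,p_1,p_2)\propto(1,e^{-\omega_c/T},e^{\omega_{21}/T},1)
\end{equation*}
is stationary and has excited population $(1+z)/2$. It has full rank, and only multiples of the identity commute with $V$ and all jump operators. It is therefore the unique stationary state \cite{frigerio}, and a unique stationary state attracts all others \cite{sw}. If this interval is long enough, the map over one period is a strict contraction, so the limit cycle is unique and attracting.

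Fill the rest of the period with a much longer fast pulse train. The populations that start in the two manifolds evolve independently and have complementary exposures $f$ and $1-f$. Appendix C then gives Eq.~(\ref{perlow}). At $f=1/2$ the expression being maximized equals $J_{cw}$ and has slope $zj'(1/2)$, where $z>0$ and
\begin{equation}
j'(1/2)=-2J_{cw}\,\frac{G_e-G_g}{G_e+G_g}.
\label{slope}
\end{equation}
Thus $J_{per}>J_{cw}$ whenever $G_e\ne G_g$.

For the upper bound we use a majorization argument of the kind familiar from algorithmic cooling \cite{smw}. Since the limit cycle is attracting, we may start from the maximally mixed state. Order the eigenvalues of $\rho$ as $r_1\ge\dots\ge r_4$, and let $\mu_a\propto e^{-a\theta}$ be a normalized distribution on $a=1,\dots,4$. Put
\begin{equation*}
F_n=\sum_{a\le n}(r_a-\mu_a),\qquad F=\max_{0\le n\le4}F_n .
\end{equation*}
We have $F_0=F_4=0$, and initially $F=0$.

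If the maximum is attained at $n\in\{1,2,3\}$, then $r_n\ge\mu_n$ and $r_{n+1}\le\mu_{n+1}$. The spectrum has a gap there, with $r_n\ge e^\theta r_{n+1}$, and first-order perturbation theory gives
\begin{equation}
\dot F_n=\sum_{a\le n<a'}(w_{a'a}r_{a'}-w_{aa'}r_a).
\end{equation}
Here $w_{aa'}$ is the sum of $|\langle a'|L|a\rangle|^2$ over all jump operators, weighted by their rates. Each jump operator occurs together with its adjoint, with a ratio of rates at most $e^\theta$. Hence $w_{a'a}\le e^\theta w_{aa'}$ and $\dot F_n\le0$.

It follows that $F$ cannot increase, and at all times
\begin{equation}
r_1+r_2\le\mu_1+\mu_2=\tfrac12(1+\tanh\theta).
\end{equation}
The population of either manifold is at most $r_1+r_2$, so $|2f-1|\le\tanh\theta$. The function $j$ is concave, being proportional to the harmonic mean of two linear functions, and so lies below its tangent at $f=1/2$. Equations (\ref{jf}) and (\ref{slope}) now give Eq.~(\ref{perup}).

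\end{document}
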